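\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\title{A Short Proof that $\mathrm{Sp}(2)/\mathrm{U}(1)$ Can Be\\
Positively Curved for Commuting Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homogeneous metric on a compact coset space $G/H$ is positively curved for
commuting pairs when every abelian $2$--plane in the bi--invariant complement
of $\mathfrak{h}$ has positive sectional curvature. Xu and Wolf proved that
such metrics exist on $\mathrm{Sp}(2)/\mathrm{U}(1)$, where $\mathrm{U}(1)$
corresponds to a short root, by a case by case study of these planes. We give a
short proof with no division into cases. A single formula describes all the
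planes, and we perturb the normal metric so that the second order term of the
curvature is a square and, where that square vanishes, the third order term is
a nonzero square.
\end{abstract}

\section{Introduction}\label{sec1}
Let $H$ be a closed subgroup of a compact Lie group $G$. Fix a bi--invariant
inner product $Q$ on $\mathfrak{g}$, and identify the tangent space of $G/H$ at
$o=eH$ with the $Q$--orthogonal complement $\mathfrak{m}$ of $\mathfrak{h}$.
In the terminology of Xu and Wolf \cite{XW}, a $G$--invariant metric is
{\it positively curved for commuting pairs} if $K(o,X\wedge Y)>0$ whenever
$X,Y\in\mathfrak{m}$ are linearly independent and $[X,Y]=0$.
\smallskip

Commuting pairs of zero curvature are the main obstruction used in the
classification of positively curved homogeneous spaces (\cite{Ber}, \cite{Wa},
\cite{AW}, \cite{BB}). Xu and Wolf noticed that B\'erard--Bergery \cite{BB} had
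overlooked some of the invariant metrics on one space, and they showed that the
obstruction is not available there. Their result is the following.

\begin{theorem}\label{main}
Let $G/H=\mathrm{Sp}(2)/\mathrm{U}(1)$, where $H$ corresponds to a short root.
Then $G/H$ carries $G$--invariant Riemannian metrics, arbitrarily close to the
normal one, that are positively curved for commuting pairs.
\end{theorem}

Wilking proved that no invariant metric on this space has positive curvature on
all planes (\cite[Section 5]{XW}, \cite{WZ}), so the two notions of positivity
are different.
\smallskip

The purpose of this note is to simplify the proof of Theorem \ref{main}. We
keep the plan of \cite{XW}: perturb the normal metric linearly, using the term
overlooked in \cite{BB}, and look at the third order term of the curvature
where the second order term vanishes. The formula for the second order term is
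in \cite{XW}, and for left invariant metrics it appears earlier in Huizenga and
Tapp \cite[Section 3]{HT}.
\smallskip

The bulk of \cite{XW} is the search for the planes on which that term vanishes.
It goes through three cases with subcases, which lead to four normal forms,
each tested separately. Two changes remove this work. First, simultaneous block
diagonalization in $\mathfrak{so}(5)$ gives one normal form for all the planes.
Second, we use a different perturbation. For it, one positive definite matrix
disposes of most planes at once, and the third order term on the remaining
planes is a square. No result of \cite{XW} is used in the proof.

\section{The Setup for $\mathrm{Sp}(2)/\mathrm{U}(1)$}\label{sec2}
Up to conjugacy $H=\{\mathrm{diag}(e^{i\theta},e^{i\theta})\}$. The double
cover $\mathrm{Sp}(2)\to\mathrm{SO}(5)$ identifies $G/H$ with
$\mathrm{SO}(5)/\mathrm{SO}(2)$, where $\mathrm{SO}(2)$ rotates the second
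summand of $\mathbb{R}^5=\mathbb{R}^3\oplus\mathbb{R}^2$. We use the
coordinates of \cite{BB} and \cite{XW}, in complex form. For
$\lambda\in\mathbb{R}$ and $u,v,w\in\mathbb{R}^3$, put $z=v+iw\in\mathbb{C}^3$
and
$$
(\lambda,u,z)=
\begin{pmatrix}\hat u& v& w\\ -v^T&0&-\lambda\\ -w^T&\lambda&0\end{pmatrix}
\in\mathfrak{so}(5),\qquad\text{where }\hat u\,\xi=u\times\xi .
$$
Since $\mathfrak{g}$ is simple, $Q$ is unique up to scale, and we take
$|(\lambda,u,z)|^2=\lambda^2+|u|^2+|z|^2$. Then $\mathfrak{m}$ is the subspace
$\lambda=0$, and $\mathrm{Ad}(H)$ fixes $u$ and multiplies $z$ by unit complex
numbers. Extend the dot and cross products complex bilinearly. Matrix
multiplication, with $\widehat{v\times v'}=v'v^T-vv'^T$, gives
\begin{equation}\label{bracket}
[(0,u,z),(0,u',z')]=\bigl(\mathrm{Im}(\bar z\cdot z'),\
u\times u'+\mathrm{Re}(\bar z\times z'),\ u\times z'-u'\times z\bigr).
\end{equation}

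A $G$--invariant metric is an inner product $Q(\cdot,M\cdot)$ on
$\mathfrak{m}$, with $M$ self adjoint, positive definite and
$\mathrm{Ad}(H)$--equivariant. We need the standard curvature formula for such
a metric (\cite{Pu}; see also the proof of \cite[Lemma 1.1]{WZ}) only when
$[X,Y]=0$. It then says that the unnormalized sectional curvature
$\kappa=\langle R(X,Y)Y,X\rangle$ is
\begin{equation}\label{curv}
\kappa=Q\bigl(B(X,Y),M^{-1}B(X,Y)\bigr)-Q\bigl(B(X,X),M^{-1}B(Y,Y)\bigr),
\end{equation}
where $B(X,Y)=\frac12([X,MY]+[Y,MX])$. Here $B$ takes values in
$\mathfrak{m}$, because $\mathrm{ad}(\mathfrak{h})$ is skew adjoint and
commutes with $M$.

\section{Proof of the Main Theorem}\label{sec3}
Let
$$
C=\mathrm{diag}(1,2,3),\qquad A=-C^2,\qquad b=(1,1,1)^T,
$$
and define $L:\mathfrak{m}\to\mathfrak{m}$ by
$$
L(0,u,z)=(0,Au,Nz),\qquad Nz=Cz+i\,b\times z .
$$
As $A$ is symmetric and $N$ is hermitian, $L$ is self adjoint and
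$\mathrm{Ad}(H)$--equivariant. So for small $|t|$ the operator $M_t=I+tL$
defines a $G$--invariant metric $g_t$. Write $\kappa_t$ for its unnormalized
curvature, and put
\begin{align*}
D(X,Y)&=[X,LY]-[Y,LX],\\
V(X,Y)&=\tfrac12([X,LY]+[Y,LX]),\\
E_t(X,Y)&=Q\bigl(V(X,X),LM_t^{-1}V(Y,Y)\bigr)
          -Q\bigl(V(X,Y),LM_t^{-1}V(X,Y)\bigr).
\end{align*}

\begin{lemma}\label{expansion}
If $X,Y\in\mathfrak{m}$ commute, then
$\kappa_t(X,Y)=\frac14t^2|D(X,Y)|^2+t^3E_t(X,Y)$.
\end{lemma}

\begin{proof}
Substituting $B=tV$ and $M_t^{-1}=I-tLM_t^{-1}$ in (\ref{curv}), we get
$$
\kappa_t(X,Y)=t^2\bigl(|V(X,Y)|^2-Q([X,LX],[Y,LY])\bigr)+t^3E_t(X,Y).
$$
The skew adjoint maps $\mathrm{ad}X$ and $\mathrm{ad}Y$ commute, so
$Q([X,LX],[Y,LY])=Q([Y,LX],[X,LY])$. The coefficient of $t^2$ in this formula
is therefore $\frac14|D(X,Y)|^2$.
\end{proof}

The next lemma is proved in Section \ref{sec4}.

\begin{lemma}\label{key}
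If $X,Y\in\mathfrak{m}$ is a $Q$--orthonormal commuting pair with $D(X,Y)=0$,
then $E_0(X,Y)>0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that $g_t$ is positively curved for commuting pairs for all
sufficiently small $t>0$. If not, Lemma \ref{expansion} gives positive numbers
$t_k\to0$ and $Q$--orthonormal commuting pairs $X_k,Y_k\in\mathfrak{m}$ with
$$
0\leq\tfrac14|D(X_k,Y_k)|^2\leq-t_kE_{t_k}(X_k,Y_k).
$$
A subsequence converges to a $Q$--orthonormal commuting pair $X,Y$. By
continuity $D(X,Y)=0$ and $E_0(X,Y)\leq0$, which contradicts Lemma \ref{key}.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec4}
We begin with the normal form.

\begin{lemma}\label{normal}
Every abelian $2$--plane in $\mathfrak{m}$ has a $Q$--orthonormal basis
$$
X=(0,\alpha c,pa),\qquad Y=(0,\beta a,qc),
$$
where $a,c\in\mathbb{R}^3$ are orthonormal, and $\alpha,\beta\in\mathbb{R}$ and
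$p,q\in\mathbb{C}$ satisfy
$$
\alpha^2+|p|^2=\beta^2+|q|^2=1,\qquad \alpha\beta=\mathrm{Re}(\bar pq).
$$
\end{lemma}

\begin{proof}
The plane is a Cartan subalgebra of $\mathfrak{so}(5)$, so it is conjugate to
the block diagonal one. Thus it is spanned by $X=af^T-fa^T$ and $Y=cg^T-gc^T$
for some orthonormal $a,f,c,g\in\mathbb{R}^5$. The condition
$X\in\mathfrak{m}$ reads $a_5f_4-f_5a_4=0$, and it means that
$\mathrm{span}\{a,f\}$ contains a unit vector of $\mathbb{R}^3$. Rotating $a$
and $f$ in their span does not change $X$, so we may take $a\in\mathbb{R}^3$.
Likewise we may take $c\in\mathbb{R}^3$.

Put $n=a\times c$. Being orthogonal to $a$ and $c$, the vectors $f$ and $g$
have the form $f=(\alpha n,p)$ and $g=(-\beta n,q)$ in
$\mathbb{R}^3\oplus\mathbb{R}^2=\mathbb{R}^3\oplus\mathbb{C}$. Since
$n\times a=c$ and $n\times c=-a$, the matrices $X$ and $Y$ are as stated. The
relations say that $f$ and $g$ are orthonormal.
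\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
A change of $Q$--orthonormal basis in the plane preserves $\kappa_t$ and $|D|$.
By Lemma \ref{expansion} and continuity in $t$, it also preserves $E_0$. So we
may take $X$ and $Y$ as in Lemma \ref{normal}. Write $n=a\times c$ and
$\bar pq=x+iy$, so that $x=\alpha\beta$. We have
$$
LY=(0,\beta Aa,qNc),\quad a\cdot Nc=a\cdot Cc-i\,b\cdot n,\quad
a\times Nc=a\times Cc-i(a\cdot b)c.
$$
Hence (\ref{bracket}) gives
\begin{equation}\label{XLY}
\begin{split}
[X,LY]=\bigl(\,&y\,a\cdot Cc-x\,b\cdot n,\ \
x(c\times Aa+a\times Cc)+y(a\cdot b)c,\\
&\alpha q\,c\times Nc+\beta p\,a\times Aa\,\bigr).
\end{split}
\end{equation}
To get $[Y,LX]$, exchange $(\alpha,p,a)$ with $(\beta,q,c)$. This fixes $x$ and
changes the signs of $y$ and $n$. With $S=C-A=\mathrm{diag}(2,6,12)$, the three
components of $D(X,Y)=0$ are therefore
\begin{gather}
y\,a\cdot Cc=x\,b\cdot n,\label{e1}\\
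x(a\times Sc-c\times Sa)+y\bigl((a\cdot b)c+(c\cdot b)a\bigr)=0,\label{e2}\\
\alpha q\,c\times(Sc+i\,b\times c)=\beta p\,a\times(Sa+i\,b\times a).\label{e3}
\end{gather}

The dot product of (\ref{e2}) with $n$ is $x(c\cdot Sc+a\cdot Sa)=0$. As $S$ is
positive definite, $\alpha\beta=x=0$. By symmetry we may assume $\beta=0$, and
then $|q|=1$. If $\alpha$ were nonzero, (\ref{e3}) would give
$c\times(b\times c)=0$ and $c\times Sc=0$. Then $c$ would be both parallel to
$b$ and an eigenvector of $S$, which is impossible. So $\alpha=\beta=0$,
$|p|=|q|=1$ and $y=\pm1$. Now (\ref{e2}) and (\ref{e1}) reduce to
\begin{equation}\label{left}
a\cdot b=c\cdot b=0,\qquad a\cdot Cc=0 .
\end{equation}

It remains to evaluate $E_0$. By (\ref{left}) we can write
$$
Ca=\mu a+rn,\qquad Cc=\nu c+sn .
$$
No eigenvector of $C$ is orthogonal to $b$, so $r\neq0$ and $s\neq0$. By
(\ref{XLY}) and (\ref{left}) we have $[X,LY]=0$. Together with $D(X,Y)=0$, this
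gives $V(X,Y)=0$. Finally, (\ref{bracket}) gives
$$
V(X,X)=(0,a\times Ca,0)=(0,-rc,0),\qquad
V(Y,Y)=(0,c\times Cc,0)=(0,sa,0).
$$
Since $A=-C^2$, we conclude that
$$
E_0(X,Y)=-rs\,c\cdot Aa=rs\,(Cc\cdot Ca)=(rs)^2>0 ,
$$
as required.
\end{proof}

\noindent{\bf Remark.}
The third order term cannot be avoided by choosing $L$ differently. Every self
adjoint equivariant $L$ has the form used in Section \ref{sec3}, for some
symmetric $A$ and $C$ and some vector $b$, and (\ref{XLY}) holds for all of
them. Diagonalizing the quadratic form of $C$ on a plane orthogonal to $b$
gives orthonormal $a,c$ satisfying (\ref{left}). For $X=(0,0,a)$ and
$Y=(0,0,ic)$ we then have $D=0$ and $E_0=-rs\,c\cdot Aa$, which is what
suggests the choice $A=-C^2$. For the matrices in the arXiv version of
\cite{XW} this number is $-1$, so there $t$ should be taken negative. That
change of sign does not otherwise affect their argument.

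\end{document}
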